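# On Encoding Choice without Partial Commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nestmann and Pierce encoded input-guarded choice in the choice-free asynchronous π-calculus in two ways. One encoding is correct up to weak bisimilarity but diverges; the other is divergence-free but correct only up to coupled similarity. We prove that no encoding of their kind has both virtues. We then show that one initial message per channel removes the obstacle: separate choice has a decentralised, divergence-free encoding that is correct up to weak bisimilarity. This cannot be improved to branching bisimilarity.

## 1 Introduction

This paper asks whether processes that communicate asynchronously can resolve a choice atomically, without a coordinator and without busy waiting.

A guarded choice $x(u).P+y(u).Q$ selects a message in one step. An implementation in a language without choice needs several steps. In between, it may reach a state in which some alternatives are lost although none has been selected. Such a *partial commitment* corresponds to no state of the specification, and weak bisimilarity detects it. One can avoid it by making tentative steps reversible, but then doing and undoing may go on forever.

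Nestmann and Pierce [11] exhibited this dilemma in 1996. Their divergence-free encoding of input-guarded choice has partial commitments and is correct only up to coupled similarity. Their weakly bisimilar encoding diverges. The dilemma recurs in work on multiway synchronisation, where divergence-free solutions attain weak bisimilarity with a central coordinator and coupled similarity without one [7, 13]. To our knowledge it has remained open whether a decentralised encoding of guarded choice can be both divergence-free and weakly bisimilar to its source.

Our approach comes from the work of van Glabbeek, Goltz and Schicke-Uffmann on distributable Petri nets [4]. They observe that conflicting transitions must be decided at one location, so that a chain of conflicts can obstruct distribution. Where there is no obstruction, their *conflict replicating implementation* avoids both partial commitment and divergence. It orders the competitors, lets one proceed only after the earlier ones have been disabled, and moves the initiative to a location that keeps both options open. It needs a global order on transitions, and it needs the absence of a conflict pattern called M.

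The π-calculus provides no such order, and M patterns abound in it. We therefore order competitors separately at each sender, by their time of arrival. The transfer of initiative is iterated, by merging receivers into *teams* that share one lock. Each transfer reduces the number of open teams, and when a transfer has become impossible the outcome is already determined. Thus the protocol terminates without committing partially.

The resulting encoding covers separate choice, in which outputs as well as inputs may be alternatives. It translates parallel composition homomorphically, reserves no global names, and never compares names. Its only addition to the setting of [11] is one initial message for each channel, which we call the channel's *home*. Homes of restricted channels are created by the translation of restriction, so a process without free names needs no surrounding context.

Two impossibility theorems, based on chains of conflicts, show that this is tight. Without homes the dilemma of [11] is unavoidable, even if the encoding may change the protocol on every channel. With homes, weak bisimilarity cannot be strengthened to branching bisimilarity.

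## 2 Basic Notions

We assume an infinite set $\mathcal N$ of *names* and an infinite set $\Omega$ of *success symbols*. The signals $\checkmark_\omega$, for $\omega\in\Omega$, serve as observations. They are never consumed.

**Definition 1.** The calculus $\pi_{\rm sep}$ of *separate choice* has the terms
$$P::=0\;\big|\;\checkmark_\omega\;\big|\;P|P\;\big|\;(\nu x)P\;\big|\;\textstyle\sum_j\bar x_j\langle v_j\rangle.P_j\;\big|\;\sum_i x_i(u).P_i\;\big|\;Z\;\big|\;\mu Z.P,$$
with finite non-empty sums and guarded recursion. Its basic reduction is
$$(\cdots+\bar x\langle v\rangle.P)\mid(\cdots+x(u).Q)\;\to\;P\mid Q\{v/u\}.$$
In the fragment $\pi_{\rm inp}$ of *input-guarded choice*, each output sum is a single message $\bar x\langle v\rangle.0$.

We omit trailing $0$s, and write $\bar x$ and $x.P$ when the transmitted name is irrelevant. Replicated input is $\mu Z.x(u).(P|Z)$.

**Definition 2.** The *choice-free asynchronous calculus* $\pi_{\rm a}$ is built from $0$, $\checkmark_\omega$, parallel composition, restriction, messages $\bar x\langle\tilde v\rangle$, inputs $x(\tilde u).P$, conditionals $\mathsf{if}\ b\ \mathsf{then}\ P\ \mathsf{else}\ Q$, and input-guarded recursion with parameters. Values are names, $\mathsf{true}$ and $\mathsf{false}$. Its basic reduction, for tuples of equal length, is
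$$\bar x\langle\tilde v\rangle\mid x(\tilde u).P\;\to\;P\{\tilde v/\tilde u\}.$$

In both calculi reduction is closed under parallel composition, restriction and the usual structural congruence $\equiv$. The latter also unfolds recursion and evaluates conditionals on $\mathsf{true}$ and $\mathsf{false}$. Ill-sorted terms are inert. A *process* is a term without free process variables.

Each $\pi_{\rm a}$ process has a *normal form* $(\nu\tilde n)(P_1|\cdots|P_k)$ whose components are messages, inputs, signals or inert terms. A *step* selects a message and an input on the same channel.

We write $\Rightarrow$ for the reflexive and transitive closure of $\to$, and call $P'$ a *derivative* of $P$ if $P\Rightarrow P'$. A process *diverges* if it has an infinite run. It *exhibits* $\omega$ if it contains $\checkmark_\omega$ unguarded. For finite $B\subseteq\Omega$ we write $P{\Downarrow}B$ if some derivative of $P$ exhibits all of $B$. We abbreviate $P{\Downarrow}\{\omega\}$ to $P{\Downarrow}\omega$, and say that $P$ *can reach* $\omega$.

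Steps on different channels consume different components. This yields our counterpart of the co-location of conflicting transitions in [4].

**Observation 1.** Two steps of a $\pi_{\rm a}$ process on different channels can be performed in either order, with the same result. Hence two steps whose results have no common derivative use the same channel. □

## 3 Semantic Equivalences

We compare source and target processes directly, by relations on the union of the two calculi.

**Definition 3.** A symmetric relation $\mathcal B$ is a *weak bisimulation* if, whenever $P\,\mathcal B\,Q$,

1. if $P$ exhibits $\omega$ then $Q{\Downarrow}\omega$, and
2. if $P\to P'$ then $Q\Rightarrow Q'$ for some $Q'$ with $P'\,\mathcal B\,Q'$.

It is a *branching bisimulation* if moreover the run in 2 can be chosen as $Q\Rightarrow Q^\dagger$ followed by at most one step, with $P\,\mathcal B\,Q^\dagger$. We write $P\approx Q$, respectively $P\approx_b Q$, if such a relation relates $P$ and $Q$.

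The second notion follows van Glabbeek and Weijland [5]. We use it only in an impossibility result, and so need not add the usual strengthening of Clause 1.

**Observation 2.** Let $P\approx Q$. Every derivative of $P$ is weakly bisimilar to a derivative of $Q$. Moreover, $P{\Downarrow}B$ iff $Q{\Downarrow}B$.

**Proof:** The first statement follows by induction on runs. For the second, let $P\Rightarrow P'$ with $P'$ exhibiting $B$, and let $Q\Rightarrow Q'\approx P'$. Let $Q'$ reach the symbols of $B$ one after the other, matching each run from $P'$. This is possible because signals persist on both sides. □

## 4 Local Encodings

We now make precise what we mean by a decentralised encoding. Following Gorla [6], a source name $x$ may be represented by a tuple $\varphi(x)$ of target names. These tuples have a fixed length and are pairwise disjoint. A permutation $\sigma$ of $\mathcal N$ and of $\Omega$ lifts to a permutation $\hat\sigma$ that maps $\varphi(x)$ componentwise to $\varphi(\sigma x)$, fixes all other names, and agrees with $\sigma$ on $\Omega$.

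**Definition 4.** A *local encoding* consists of a translation $[\![\cdot]\!]$ into $\pi_{\rm a}$ and a process $H(x)$ for each name $x$, its *home*, such that:

- **(L1)** $[\![P|Q]\!]=[\![P]\!]\mid[\![Q]\!]$ and $[\![\checkmark_\omega]\!]=\checkmark_\omega$.
- **(L2)** A sum is translated by placing the translations of its continuations in a context that depends only on its guards.
- **(L3)** $\mathrm{fn}([\![P]\!])\subseteq\varphi(\mathrm{fn}(P))$ and $\mathrm{fn}(H(x))\subseteq\varphi(x)$. The success symbols of $[\![P]\!]$ are among those of $P$, and $H(x)$ has none.
- **(L4)** $[\![P\sigma]\!]=[\![P]\!]\hat\sigma$ and $H(\sigma x)=H(x)\hat\sigma$, up to α-conversion, for every permutation $\sigma$.

It is *home-free* if $H(x)=0$ for all $x$. The *implementation* of a process $S$ is
$$\mathcal I(S):=[\![S]\!]\mid\textstyle\prod_{x\in\mathrm{fn}(S)}H(x).$$
The encoding is *correct up to* an equivalence if that equivalence relates each $S$ to $\mathcal I(S)$. It is *divergence-free* if $\mathcal I(S)$ diverges only when $S$ does.

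Conditions (L1) and (L4) are a form of Palamidessi's uniformity [12]. By (L3), processes without common names have implementations that cannot interact. By (L4), no home is privileged. So there is no global coordinator and no given order on channels.

The encodings of [11] are home-free local encodings, if $\checkmark_\omega$ is read as a message on a channel that is used for nothing else. Under that reading, the asynchronous weak bisimilarity used there implies $\approx$. Those encodings leave messages untranslated, which Definition 4 does not require.

## 5 Encodability of Choice

We first establish two limits on local encodings, and then present an encoding that attains them. The proofs of the limits remain valid if name matching and mismatching are added to $\pi_{\rm a}$.

### 5.1 Homes are necessary

Consider a home-free local encoding of $\pi_{\rm inp}$ that is correct up to $\approx$. Fix a name $z$, and let $C$ be the context that translates $z(u).[\,]+z(u).[\,]$. By (L3), the free names of $C$ lie in $\varphi(z)$, and $C$ contains no success symbol.

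A *gadget* is a process
$$S=\bar x_1\langle b_1\rangle\mid\bar x_2\langle b_2\rangle\mid\big(x_1(u).(\checkmark_{p_1}|\bar u)+x_2(u).(\checkmark_{p_2}|\bar u)\big)\mid b_1.\checkmark_{r_1}\mid b_2.\checkmark_{r_2}$$
with four distinct success symbols and four distinct free names. We require that these names differ from $z$ and $u$, and that no name in their $\varphi$-images occurs in $C$. The symbol $p_i$ reports that branch $i$ was taken, and $r_i$ that the value $b_i$ was received.

The next lemma says that a second gadget cannot revive a lost alternative. The reason is that the second gadget might become active only after an unrelated choice.

**Lemma 1.** Let $S$ and $S'$ be gadgets without common success symbols, and let $U$ be a derivative of $[\![S]\!]$. If $(U\mid[\![S']\!]){\Downarrow}p_i$ then $U{\Downarrow}p_i$.

**Proof:** Take fresh symbols $\alpha,\beta$, and put
$$R:=\bar z\mid\big(z.(\checkmark_\alpha|S')+z.\checkmark_\beta\big),\qquad V:=U\mid[\![R]\!].$$
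Then $[\![R]\!]=[\![\bar z]\!]\mid C\big[\checkmark_\alpha|[\![S']\!],\,\checkmark_\beta\big]$, and $C$ captures no free name of $[\![S']\!]$. So a run of $[\![R]\!]$ first exhibits $\alpha$ exactly when it first unguards a copy of $\checkmark_\alpha|[\![S']\!]$. As $R$ can reach each of $\alpha$ and $\beta$, so can $[\![R]\!]$. Hence $V{\Downarrow}p_i$ and $V{\Downarrow}\beta$.

Since $V$ is a derivative of $[\![S|R]\!]$, we have $V\approx W$ for a derivative $W$ of $S|R$. As $W{\Downarrow}\beta$, the gadget $S'$ has not been unguarded. Thus $W\equiv S_1|R_1$ with $S\Rightarrow S_1$, $R\Rightarrow R_1$ and $R_1{\Downarrow}\beta$. As $W{\Downarrow}p_i$, the choice in $S_1$ is unresolved or has taken branch $i$. Either way $S_1{\Downarrow}p_i$. Therefore $W{\Downarrow}\{p_i,\beta\}$, and by Observation 2 also $V{\Downarrow}\{p_i,\beta\}$.

A run of $V$ that exhibits $p_i$ and $\beta$ never exhibits $\alpha$, because $S|R$ cannot exhibit $\alpha$ and $\beta$ together. So it never unguards $[\![S']\!]$. Throughout this run, the unguarded messages and inputs stemming from $[\![R]\!]$ use only their own restricted channels and channels in $\varphi(z)$. None of these is known to $U$, so the two sides never communicate. As $p_i$ does not occur in $[\![R]\!]$, it is reached by $U$ alone. □

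**Theorem 1.** No home-free local encoding of $\pi_{\rm inp}$ is both divergence-free and correct up to $\approx$.

**Proof:** Suppose there is one, and let $S$ be a gadget. Every derivative of $[\![S]\!]$ can reach $p_1$ or $p_2$, and none exhibits both. Since $[\![S]\!]$ does not diverge, it has a derivative $T$ that can reach each of $p_1,p_2$, while no successor of $T$ can. Say that a step of $T$ has *type* $i$ if its result can reach $p_i$. Each step has exactly one type. As $T$ exhibits neither symbol, both types occur.

Steps of different types have no common derivative. By Observation 1, all steps of $T$ therefore use a single channel $d$. The tuples $\varphi(x_1)$ and $\varphi(x_2)$ are disjoint, and the argument is symmetric in the indices, so we may assume $d\notin\varphi(x_2)$.

Let $\sigma$ exchange $x_1,b_1,b_2,p_1,p_2,r_1,r_2$ with fresh primed copies, and fix everything else, in particular $x_2$. Then $S':=S\sigma$ is a gadget, and $T':=T\hat\sigma$ is a derivative of $[\![S']\!]$. The free names common to $T$ and $T'$ lie in $\varphi(x_2)$ and are fixed by $\hat\sigma$. If $T$ could communicate with $T'$ on one of them, $T$ would have a step of its own on that channel. Hence *every step of $T|T'$ is a step of $T$ or of $T'$.*

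The process $T|T'$ is weakly bisimilar to a derivative of $S|S'$. It can reach each of $p_1,p_2,p_1',p_2'$, so that derivative is $S|S'$ itself. Let $W_c$ be the successor of $S|S'$ in which the choice of $S$ has taken the message $\bar x_2\langle b_2'\rangle$ of $S'$. Then $T|T'\Rightarrow V_c\approx W_c$ for some $V_c$. Since $W_c$ cannot reach $p_1$, this run is not empty. Let $V$ be the result of its first step. Like $W_c$, the process $V$ can reach each of $p_2,p_1',p_2'$.

First suppose $V=T|T_1'$ with $T'\to T_1'$. As $[\![S]\!]\Rightarrow T$, Lemma 1 shows that $T_1'$ can reach each of $p_1',p_2'$. This contradicts the choice of $T$.

So $V=T_1|T'$ with $T\to T_1$. By Lemma 1 this step has type 2, and $V$ cannot reach $p_1$. Let $W\approx V$ be a derivative of $S|S'$. In $W$ the choice of $S'$ is unresolved, and that of $S$ has taken branch 2. There are two cases.

- *It has received $b_2$.* Then every derivative of $W$, and hence of $V$, can reach $r_2$. But $W_c$ has a derivative that cannot, obtained by letting the choice of $S'$ take branch 1. Hence so has $V_c$, which is a derivative of $V$.
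- *It has received $b_2'$.* Then $W{\Downarrow}\{r_2,p_1'\}$ fails, since $r_2$ now requires the choice of $S'$ to take branch 2. But $T_1$ is weakly bisimilar to a derivative of $S$ that has taken branch 2, so $T_1{\Downarrow}r_2$. Also $T'{\Downarrow}p_1'$. Thus $V{\Downarrow}\{r_2,p_1'\}$.

Both cases are contradictory. □

Condition (L2) is used only for Lemma 1. It may be replaced by a semantic requirement: each derivative $U$ of $[\![S]\!]$ has a matching derivative $S_1$ of $S$, with $U|[\![R]\!]\approx[\![S_1]\!]|[\![R]\!]$ for all $R$. Lemma 1 then follows by taking $R=S'$ and $R=0$.

### 5.2 What homes cannot achieve

**Theorem 2.** No local encoding of $\pi_{\rm inp}$ is both divergence-free and correct up to $\approx_b$.

**Proof:** Suppose there is one, and consider
$$S:=\textstyle\prod_{i=0,1}\big(\bar x_i\mid\bar w_i\mid(x_i.\checkmark_{a_i}+x_{1-i}.\checkmark_{b_i}+w_i.\checkmark_{c_i})\big).$$
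Two of the six symbols are *in conflict* if they have the same index, or if they are $a_i$ and $b_{1-i}$. The conflict graph is connected.

Let $K(P)$ be the set of symbols $\omega$ such that $P$ can reach $\omega$ and no other symbol with the same index. Weakly bisimilar processes have the same $K$. In a derivative of $S$, an unresolved choice has at least two available branches, so $K$ is just the set of exhibited symbols. Consequently, along runs of $\mathcal I(S)$ the set $K$ only grows and never contains two conflicting symbols. By correctness up to $\approx_b$, it grows by at most one symbol per step.

Let $\sigma$ exchange the indices 0 and 1. Call a derivative of $\mathcal I(S)$ *symmetric* if it has a normal form $(\nu\tilde n)(Q\mid Q\rho)$, where $\rho$ acts as $\hat\sigma$ on free names and symbols, and as an involution without fixed points on $\tilde n$. By (L1), (L3) and (L4), $\mathcal I(S)$ is symmetric, and $\rho$ fixes no channel of a symmetric process. So each step of a symmetric process has a mirror image on a *different* channel. By Observation 1 the two can be performed in succession. This removes two mirror pairs of components and adds a continuation together with its mirror image, so the result is symmetric again. For symmetric processes $K$ is invariant under $\sigma$, and thus has zero or two elements.

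As $\mathcal I(S)$ does not diverge, it has a symmetric derivative $T$ with $K(T)=\emptyset$ such that any step followed by its mirror image makes $K$ non-empty. Then every single step of $T$ makes $K$ non-empty. Otherwise $K$ would have at most one element after the mirror step, and hence none. So each step of $T$ yields $K=\{\omega\}$ for some $\omega$, its *type*.

Since $K(T)=\emptyset$ we have $T\approx S$. Thus for each of the six symbols $\omega$ there is a derivative of $T$ with $K=\{\omega\}$, and the first step towards it has type $\omega$. Steps of conflicting types have no common derivative, so they use the same channel. As the conflict graph is connected, all steps of $T$ use the same channel. This is impossible, since mirror steps use different channels. □

The symmetric runs used here are due to Palamidessi [12]. Her argument also rules out mixed choice in the presence of homes. Take $(\bar x_0.\checkmark_{a_0}+x_1.\checkmark_{b_0})\mid(\bar x_1.\checkmark_{a_1}+x_0.\checkmark_{b_1})$. A divergence-free local implementation has a symmetric derivative without steps. Correctness up to $\approx$ would require it to exhibit exactly $\{a_0,b_1\}$ or exactly $\{a_1,b_0\}$, and neither set is invariant under $\sigma$.

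### 5.3 The team encoding

We let $\varphi$ be an injection of $\mathcal N$ into itself that misses infinitely many names. Those serve as auxiliary bound names, and we suppress $\varphi$ in the notation. To *read* a message is to consume it and put it back:
$$y?(\tilde u).P\;:=\;y(\tilde u).(\bar y\langle\tilde u\rangle\mid P).$$
The translation is homomorphic on $0$, signals, parallel composition, variables and recursion. Homes and restriction are given by
$$H(x):=(\nu h)\,\bar x\langle h,h\rangle,\qquad[\![(\nu x)P]\!]:=(\nu x)(H(x)\mid[\![P]\!]).$$
The message on $x$ points to the first cell and the next free cell of a list of *offers*.

An output sum becomes a *sender*. It appends one offer per branch to the relevant list, and sets up an empty queue with handle $a$:
$$
\begin{aligned}
[\![\textstyle\sum_j\bar x_j\langle v_j\rangle.P_j]\!]&:=(\nu a\,n\,\tilde k)\big(\bar a\langle n\rangle\mid\bar n\langle\mathsf{true},n,n,n,n\rangle\mid\textstyle\prod_j(\mathit{Offer}_j\mid k_j().[\![P_j]\!])\big)\\
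\mathit{Offer}_j&:=x_j(h,t).(\nu t')\big(\bar x_j\langle h,t'\rangle\mid\bar t\langle a,k_j,v_j,t'\rangle\big).
\end{aligned}
$$
The queue is linked backwards, and the entry flagged $\mathsf{true}$ marks its beginning.

An input sum becomes a *receiver*:
$$
\begin{aligned}
[\![\textstyle\sum_i x_i(u).P_i]\!]&:=(\nu l\,g\,m\,\tilde q)\big(\bar l\langle\rangle\mid\bar g\langle\mathsf{true}\rangle\mid\mathit{Join}\langle g,m\rangle\mid\textstyle\prod_i q_i(u).[\![P_i]\!]\big)\\[2pt]
\mathit{Join}(g,m)&:=l?().\big(m?(g',m').\mathit{Join}\langle g',m'\rangle\mid\textstyle\prod_i x_i?(h,t).\mathit{Walk}_i\langle h\rangle\big)\\
\mathit{Walk}_i(h)&:=h?(a,k,v,h').\big(\mathit{Walk}_i\langle h'\rangle\mid\mathit{Bid}\big)\\
\mathit{Bid}&:=a(n).(\nu n'c)\big(\bar a\langle n'\rangle\mid\overline{n'}\langle\mathsf{false},g,m,c,n\rangle\mid\mathit{Test}\big)\\
\mathit{Test}&:=g(b).\big(\bar g\langle\mathsf{false}\rangle\mid\mathsf{if}\ b\ \mathsf{then}\ \mathit{Scan}\langle n\rangle\ \mathsf{else}\ \bar c\langle\mathsf{true}\rangle\big)\\
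\mathit{Scan}(n)&:=n?(e,g',m',c',n').\ \mathsf{if}\ e\ \mathsf{then}\ \mathit{Win}\ \mathsf{else}\\
&\qquad g'?(b).\ \mathsf{if}\ b\ \mathsf{then}\ \mathit{Yield}\ \mathsf{else}\\
&\qquad c'?(b').\ \mathsf{if}\ b'\ \mathsf{then}\ \mathit{Scan}\langle n'\rangle\ \mathsf{else}\ \mathit{Done}\\
\mathit{Yield}&:=\bar c\langle\mathsf{true}\rangle\mid\bar m\langle g',m'\rangle\\
\mathit{Win}&:=a(n).l().\big(\bar k\langle\rangle\mid\bar q_i\langle v\rangle\mid\mathit{Done}\big)\\
\mathit{Done}&:=\bar c\langle\mathsf{false}\rangle\mid(\nu g'm')\big(\overline{g'}\langle\mathsf{true}\rangle\mid\bar m\langle g',m'\rangle\big).
\end{aligned}
$$
These definitions are nested: each is expanded where it is used, within the scope of the names bound there. *Join*, *Walk* and *Scan* are recursive. Conditions (L1)–(L4) hold by inspection.

A *team* is a pair $(g,m)$. It is *open* while its lock $g$ holds $\mathsf{true}$, and *closed* afterwards. A message on $m$ names its *successor*. Each receiver starts in a team of its own and follows the chain of successors. For each team it joins, it places one *bid* for every offer on the channel of each of its branches. The bid enters the queue of the offering sender. Earlier bids in that queue are its *predecessors*.

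All bids placed for a team compete for its lock. The first to execute *Test* closes the team and is *chosen*. We call this a *closing step*. The others are *refused*. The chosen bid scans its predecessors, with three possible outcomes.

- It finds a predecessor whose team is open, and *yields*. Its own team merges into that one, which thereby acquires the alternatives of both.
- All predecessors report that they are out of the way. It executes *Win* and triggers the two continuations.
- A predecessor reports that the sender is gone, and it goes directly to *Done*.

In the last two cases the remaining members of the team continue in a fresh open team.

As an example, let two receivers compete for the same two messages, each being first in one queue and second in the other. Suppose one of them chooses the bid that stands second. Nothing is decided yet, since this bid can still yield, after which one lock governs all four alternatives. If instead the other receiver now also chooses the bid that stands second, both leading bids are bound to be refused. At that instant both communications become inevitable. This is a simultaneous commitment to two source steps, which $\approx$ permits and $\approx_b$ does not.

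## 6 The Correctness Proof

**Theorem 3.** For every process $S$ of $\pi_{\rm sep}$, the team encoding satisfies $S\approx\mathcal I(S)$. Moreover, $\mathcal I(S)$ diverges iff $S$ does.

**Proof:** We consider runs of $\mathcal I(S)$, with all restricted names chosen distinct. An *agent* is a sender or receiver that has become unguarded, and its *source* is the sum it translates. Every source name in use has exactly one home, supplied by $\mathcal I(S)$ or by its restriction. So each bid pairs an output branch and an input branch on the same channel.

Table 1 describes the channels of the protocol, apart from the triggers $k_j$ and $q_i$. Each holds at most one message. This is because every input on them, except the two in *Win*, replaces the consumed message in the same step, and because each team has at most one chosen bid.

| Channel | Contents | Message present |
|---|---|---|
| $x$ | ends of the list of offers | always |
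| $h$ | an offer and the next cell | permanently, once written |
| $a$ | last entry of the queue | until consumed by *Win* |
| $n$ | a queue entry | always |
| $g$ | whether the team is open | always |
| $m$ | successor of the team | permanently, after *Yield* or *Done* |
| $c$ | report of a bid | permanently, after refusal, *Yield* or *Done* |
| $l$ | availability of the receiver | until consumed by *Win* |

*Table 1: The channels of the team encoding.*

A team obtains a successor only after it has been closed, and the successor is open at that moment. So teams are closed in the order in which they occur on a chain of successors. In particular, **chains of successors are acyclic**.

At any time, a bid that has entered a queue has exactly one of three statuses. It is

- *open* if its team is open,
- *standing* if it is chosen and has not yielded, and
- *void* otherwise.

Thus a bid of a closed team that is not the chosen one is void even before it executes *Test*. A void bid stays void, its team is closed, and it never reports $\mathsf{false}$ on $c$. A bid that has reported $\mathsf{true}$ is void. One that has reported $\mathsf{false}$ is standing forever.

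A *winner* is a standing bid all of whose predecessors are void.

**Claim 1.**

(a) A winner remains a winner. Only winners enter *Win*. A bid that is a winner at some time never yields, and reaches *Done* only through *Win*.

(b) New winners arise only in closing steps.

(c) Each agent takes part in at most one winner during a run.

*Proof:* (a) The predecessors of a winner stay void. So none of them has an open team or reports $\mathsf{false}$, and the winner can neither yield nor go directly to *Done*. It cannot have done so earlier either, for then it would be void, or would have a predecessor that is standing forever. A bid enters *Win* only after it has been chosen and has read $\mathsf{true}$ from all its predecessors. It is then a winner.

(b) Apart from closing steps, statuses are affected only when a bid enters a queue or yields. An entering bid is last in its queue and is not standing. A yielding bid has an open predecessor, which also precedes all later bids. Neither event creates a winner.

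(c) A queue has at most one winner at a time, so for senders this follows from (a). Suppose a receiver had two winners. They belong to different teams, as a team has only one chosen bid. Let $(g,m)$ be the one that the receiver joined first. To go beyond it, the receiver has read the message on $m$ and then the one on $l$. But the message on $m$ is emitted by the chosen bid of $(g,m)$, which is one of the two winners. By (a), that bid has consumed the message on $l$ beforehand. This is a contradiction. ∎

**Claim 2.** A run with finitely many winners is finite.

*Proof:* Each winner triggers at most two continuations, each with finitely many unguarded sums. So the run has finitely many agents and offers.

A bid executes *Done* only after *Win*, or after a predecessor has executed *Done*. Hence some bid in its queue has executed *Win* and removed the handle $a$ for good. Such a queue accepts no further bids, and there are finitely many such queues. So *Done* is executed finitely often. Teams are created only by new receivers and by *Done*, so there are finitely many teams.

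By acyclicity a receiver joins each team at most once, and each time it walks through finitely many finite lists. Thus there are finitely many bids. Each takes finitely many steps, since it has finitely many predecessors. Every step of the run belongs to an offer, a join, a walk or a bid, or delivers a trigger. ∎

We now attach a source process to each finite run $\xi$. A winner determines a communication between the sources of its two agents, and thereby two continuations $P_j$ and $P_i\{v/u\}$. Each of these is *due* from the moment the bid becomes a winner until its trigger is received. Define
$$\mathrm{src}(\xi):=(\nu\tilde x)(A\mid D\mid E).$$
Here $A$ is the parallel composition of the sources of all agents without a winner, $D$ that of the due continuations, and $E$ that of the unguarded signals. The tuple $\tilde x$ lists the source names whose restriction has been unguarded.

**Claim 3.** For the empty run, $\mathrm{src}(\xi)\equiv S$. If $\xi'$ extends $\xi$ by a step that creates $n$ winners, then $\mathrm{src}(\xi)$ reduces to $\mathrm{src}(\xi')$ in $n$ steps. For $n=0$ the two are structurally congruent.

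*Proof:* The translation commutes with substitution of names and with unfolding of recursion. So unguarding $[\![P]\!]$ produces exactly the agents, signals and restricted source names of the normal form of $P$. This gives the first statement. It also shows that receiving a trigger leaves $\mathrm{src}$ unchanged up to $\equiv$.

The only other steps that affect $\mathrm{src}$ are those that create winners. By Claim 1(c), the $n$ new winners involve $2n$ distinct agents, none of which had a winner before. The corresponding $n$ communications are therefore enabled in $\mathrm{src}(\xi)$ and pairwise independent. Performing them yields $\mathrm{src}(\xi')$. ∎

Call a run *quiet* if only closing steps are possible at its end. By Claims 1(b), 2 and 3, **every finite run extends to a quiet one without closing steps, and this leaves $\mathrm{src}$ unchanged.**

**Claim 4.** At the end of a quiet run:

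(a) Every closed team has a successor, and no continuation is due.

(b) A sender without a winner has no standing bid in its queue.

(c) For every communication between the sources of two agents without a winner, there is a corresponding open bid whose *Test* is enabled.

*Proof:* We show, by induction along each queue, that every bid of a closed team has reported on $c$. If it is not chosen, its *Test* is not a closing step, and so has been executed. If it is chosen, its scan cannot be waiting at any input:

- The reads on $n$ and $g'$ are always enabled.
- The read on $c'$ is attempted only for a predecessor with a closed team, and is enabled by induction.
- The two inputs of *Win* are enabled, since by Claim 1 no other bid consumes these messages.

So every chosen bid has executed *Yield* or *Done*, and has given its team a successor. Every winner has emitted its triggers, and these have been received. This proves (a).

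A standing bid has executed *Done*, so some bid in its queue has executed *Win*. This proves (b).

For (c), the receiver still has its message on $l$. Hence it has joined every team on its chain. This chain is finite and acyclic, and by (a) it ends in an open team. All offers have been appended, and all walks have reached the ends of their lists. The sender's handle is present, so the required bid for that open team has entered the queue. As the team is open, this bid has not executed its *Test*. ∎

**Claim 5.** If $\mathrm{src}(\xi)\to S'$, then $\xi$ has a proper extension $\xi'$ with $\mathrm{src}(\xi')\equiv S'$.

*Proof:* We may assume that $\xi$ is quiet, and apply induction on the number of open teams. By Claim 4(a), the given reduction is a communication between the sources of two agents without a winner. Let $\beta$ be the bid provided by Claim 4(c), and execute its *Test*.

By Claim 4(b), $\beta$ is now the only standing bid at a sender that had no winner. So no other bid becomes a winner in this step. If $\beta$ does, $\mathrm{src}$ performs exactly the given communication, and we are done.

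Otherwise $\mathrm{src}$ is unchanged. Extend the run to a quiet one without closing steps. No winner arises, so no trigger is emitted and no agent is created. The only unfinished scan is that of $\beta$. Its queue has no winner, so it cannot end in *Done*. Hence no team is created either. The new quiet run has the same agents, the same $\mathrm{src}$, and one open team fewer, because the team of $\beta$ is closed. The induction hypothesis applies. ∎

Let $\mathcal B$ be the symmetric closure of the relation that links $\mathrm{src}(\xi)$ to the last state of $\xi$, for all finite runs $\xi$, both taken up to $\equiv$. It relates $S$ and $\mathcal I(S)$. Target steps are matched by Claim 3, and source steps by Claim 5.

A symbol exhibited by the last state of $\xi$ is exhibited by $\mathrm{src}(\xi)$. Conversely, suppose $\mathrm{src}(\xi)$ exhibits $\omega$. Extend $\xi$ to a quiet run without changing $\mathrm{src}$. Then no continuation is due, so the last state exhibits $\omega$. Thus $\mathcal B$ is a weak bisimulation.

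Finally, an infinite run of $\mathcal I(S)$ has infinitely many winners by Claim 2, and so yields an infinite run of $S$ by Claim 3. An infinite run of $S$ yields one of $\mathcal I(S)$ by Claim 5. □

The absence of partial commitments can now be stated within the target calculus.

**Corollary 1.** Every derivative of $\mathcal I(S)$ is weakly bisimilar to $\mathcal I(S')$ for some derivative $S'$ of $S$. Moreover, $S_1\approx S_2$ iff $\mathcal I(S_1)\approx\mathcal I(S_2)$. □

Theorems 1, 2 and 3 together give the characterisation we set out to find.

**Corollary 2.** Both $\pi_{\rm inp}$ and $\pi_{\rm sep}$ have a divergence-free local encoding into $\pi_{\rm a}$ that is correct up to weak bisimilarity. No such encoding is home-free, and none is correct up to branching bisimilarity. □

## 7 Conclusion

The trade-off between atomicity and divergence found by Nestmann and Pierce is unavoidable for encodings of their kind. It is not a consequence of decentralisation, since a single message per channel suffices to remove it. Local encodings then reach separate choice and weak bisimilarity, but neither mixed choice nor branching bisimilarity.

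These results have limits. The team encoding preserves interleaving behaviour only. A team may grow to contain all receivers linked by conflicts, and so serialise steps that are concurrent in the source. There is thus no tension with the impossibility result of [4], which concerns an equivalence that observes concurrency. Since our encoding changes the protocol on each channel, it is correct in translated contexts, not in arbitrary target contexts. Theorem 1 does not cover encodings that reserve a free name shared by all components, as Gorla's criteria [6] would allow. We leave that case open.

The closest positive results are those of [11] and Nestmann's divergence-free encoding of separate choice [10], which also commits gradually. Peters and Nestmann [15] encode mixed choice, using name matching and a non-homomorphic translation of parallel composition. Their encoding meets Gorla's criteria, whose soundness condition tolerates partial commitments. Corollary 1 establishes soundness in the stricter form discussed in [14]. Hatzel, Wagner, Peters and Nestmann [7] obtain weak bisimilarity without divergence for CSP, but only with a central coordinator.

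The principle behind our protocol, to settle ordered conflicts by transferring the initiative instead of rolling back, is that of [4]. Several smaller ingredients are also borrowed. *Test* is the lock protocol of [11]. Knabe [8] assigns a manager to each channel. Queues in which a waiting process skips withdrawn predecessors occur in abortable locks [17], and the merging of groups is familiar from distributed spanning tree algorithms [3].

On the negative side, Peters, Nestmann and Goltz [16] carried the M pattern over to process calculi, and Mazza [9] separated models by the presence of confusion. Neither property distinguishes our source and target, since the choice-free calculus already contains both. Our proofs instead use a last undecided state, in the manner of Fischer, Lynch and Paterson [2]. In such a state a chain of conflicts forces all steps onto one channel. Theorem 1 plays this off against a second copy of the system, and Theorem 2 against symmetry. The calculi and the representation of lists by channels are standard; see [1].

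## References

[1] R. Milner (1991): *The Polyadic π-Calculus: A Tutorial.* Report ECS-LFCS-91-180, University of Edinburgh.

[2] M.J. Fischer, N.A. Lynch & M.S. Paterson (1985): *Impossibility of Distributed Consensus with One Faulty Process.* J. ACM 32(2), pp. 374–382.

[3] R.G. Gallager, P.A. Humblet & P.M. Spira (1983): *A Distributed Algorithm for Minimum-Weight Spanning Trees.* ACM TOPLAS 5(1), pp. 66–77.

[4] R.J. van Glabbeek, U. Goltz & J.-W. Schicke-Uffmann (2012): *On Distributability of Petri Nets.* Technical Report 2011-10, TU Braunschweig. Extended abstract in FoSSaCS 2012, LNCS 7213, pp. 331–345.

[5] R.J. van Glabbeek & W.P. Weijland (1996): *Branching Time and Abstraction in Bisimulation Semantics.* J. ACM 43(3), pp. 555–600.

[6] D. Gorla (2010): *Towards a Unified Approach to Encodability and Separation Results for Process Calculi.* Information and Computation 208(9), pp. 1031–1053.

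[7] M. Hatzel, C. Wagner, K. Peters & U. Nestmann (2015): *Encoding CSP into CCS.* EXPRESS/SOS 2015, EPTCS 190. arXiv:1508.06712.

[8] F. Knabe (1993): *A Distributed Protocol for Channel-Based Communication with Choice.* Computers and Artificial Intelligence 12(5).

[9] D. Mazza (2018): *The True Concurrency of Differential Interaction Nets.* Mathematical Structures in Computer Science 28(7).

[10] U. Nestmann (2000): *What is a "Good" Encoding of Guarded Choice?* Information and Computation 156(1–2), pp. 287–319.

[11] U. Nestmann & B.C. Pierce (2000): *Decoding Choice Encodings.* Information and Computation 163(1), pp. 1–59. Conference version in CONCUR 1996.

[12] C. Palamidessi (2003): *Comparing the Expressive Power of the Synchronous and Asynchronous π-Calculi.* Mathematical Structures in Computer Science 13(5), pp. 685–719.

[13] J. Parrow & P. Sjödin (1992): *Multiway Synchronization Verified with Coupled Simulation.* CONCUR 1992, LNCS 630, pp. 518–533.

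[14] K. Peters (2019): *Comparing Process Calculi Using Encodings.* EXPRESS/SOS 2019, EPTCS 300, pp. 19–38.

[15] K. Peters & U. Nestmann (2012): *Is it a "Good" Encoding of Mixed Choice?* FoSSaCS 2012, LNCS 7213, pp. 210–224.

[16] K. Peters, U. Nestmann & U. Goltz (2013): *On Distributability in Process Calculi.* ESOP 2013, LNCS 7792, pp. 310–329.

[17] M.L. Scott & W.N. Scherer III (2001): *Scalable Queue-Based Spin Locks with Timeout.* PPoPP 2001, pp. 44–52.
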